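\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\rank}{rank}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

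\begin{document}

\title{Second-Order Expansion of Privacy Amplification Against Quantum Side Information Under $f$-Divergence Criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the second-order asymptotics of privacy amplification against quantum side information for every quantum $f$-divergence with an admissible generator that satisfies data processing, averages over classical flags, and is uniformly continuous in trace norm. The source alphabet may be countable and the side information infinite-dimensional. We assume only that the conditional varentropy is finite and positive. When the adversary's marginal is fixed, the limiting leakage is a divergence between explicit states of thermal oscillators, one oscillator for each Bohr frequency of that marginal. For classical side information this reduces to the Gaussian mixture of Berta, Cheng, and Tomamichel. When the marginal is optimized, the limit is a single Gaussian profile for all these divergences. We obtain expansions for the sandwiched and Petz R\'enyi criteria of order below one and for the fixed-marginal purified distance. We also find the second-order term of the partially smoothed conditional min-entropy of an arbitrary bipartite state.
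\end{abstract}

\section{Introduction}

\subsection{Motivation and problem setting}

In privacy amplification, Alice compresses a partly secret variable $X$ into a key $Z=\varphi_S(X)$ with $M$ possible values, using a public seed $S$ that is independent of the source \cite{bbr,ill}. In quantum cryptography the adversary holds a quantum system $E$, and the source is a classical-quantum state $\rho_{XE}=\sum_x\ket x\bra x\otimes\rho_x$ \cite{renner}. The leakage of the key is the deviation of the resulting state $\rho_{ZES}$ from $U_Z\otimes\rho_E\otimes P_S$, where $U_Z$ is uniform.

Berta, Cheng, and Tomamichel \cite{bct} recently found the second-order limit of the leakage for classical side information on finite alphabets. They measure leakage by a Csisz\'ar divergence $D_f$ with an \emph{admissible} generator, meaning that $f:[0,\infty)\to\R$ is continuous and convex, $f(1)=0$, and $f(t)/t\to0$ as $t\to\infty$. Such an $f$ is nonincreasing. They point out that with quantum side information the fixed-marginal problem was left unsettled even for the purified distance. We solve the quantum problem for all admissible generators. Since $D_f$ has many quantum extensions, we work with a class of them.

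\begin{definition}\label{def:regular}
Let $f$ be admissible. A \emph{regular quantum $f$-divergence} is a real function $\DD(\rho\|\tau)$ of two states on a separable Hilbert space that equals $D_f$ on commuting finite-dimensional states and has the following properties.
\begin{itemize}
\item[(D1)] It does not increase when a channel is applied to both states.
\item[(D2)] $\DD(\bigoplus_kp_k\rho_k\|\bigoplus_kp_k\tau_k)=\sum_kp_k\DD(\rho_k\|\tau_k)$ for every finite probability vector $(p_k)$.
\item[(D3)] It is uniformly continuous in trace norm, with a modulus that does not depend on the Hilbert space.
\end{itemize}
For a positive operator $\sigma$ with $\Tr\sigma\le1$, we put $\DD(\sigma\|\tau):=\DD(\sigma\oplus(1-\Tr\sigma)\|\tau\oplus0)$.
\end{definition}

Every admissible $f$ has regular extensions, namely the measured divergence and the divergence of Hirche and Tomamichel \cite{ht}. The trace distance is regular. So are, up to a monotone transformation, the purified distance and the $\alpha$-$z$ R\'enyi divergences with $0<\alpha<1$ and $z\ge\max\{\alpha,1-\alpha\}$. The Appendix verifies these claims, and Section~\ref{sec:discussion} shows that (D3) cannot be dropped.

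We define the source parameters for a general bipartite state $\rho=\rho_{AE}$ on separable spaces. Logarithms are natural, $E$ is restricted to the support of $\rho_E$, and operators on $E$ are identified with their extensions to $AE$. Write $\rho=\sum_ir_i\ket{\psi_i}\bra{\psi_i}$ with $r_i>0$ and $\rho_E=\sum_e\lambda_e\ket e\bra e$, and fix a basis $\{\ket a\}$ of $A$. The operators $\ket{a,e}\bra{\psi_i}$ are an orthonormal basis of a Hilbert space of Hilbert--Schmidt operators, which contains the unit vector $\Omega:=\rho^{1/2}$. On this space let $K$ be the logarithm of the relative modular operator,
\begin{equation}
 K\,\ket{a,e}\bra{\psi_i}=\log(\lambda_e/r_i)\,\ket{a,e}\bra{\psi_i}.
\end{equation}
The \emph{conditional surprisal} $J$ is a random variable whose law is the spectral distribution of $K$ in $\Omega$. Thus $J=\log(\lambda_e/r_i)$ with probability $r_i|\langle a,e|\psi_i\rangle|^2$, as in \cite{ns}. Put
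\begin{equation}
 H:=\E J,\qquad V:=\Var J .
\end{equation}
In finite dimensions these are the conditional entropy and the conditional varentropy. We assume throughout that $0<V<\infty$, and we consider output sizes with
\begin{equation}\label{eq:rate}
 \log M_n=nH+\sqrt n\,L+o(\sqrt n),\qquad L\in\R .
\end{equation}

\subsection{Main findings and discussion}

For classical side information $Y$, the fixed-marginal limit in \cite{bct} is $F_{f,V_1/V}(-L/\sqrt V)$. Here $V_1$ is the variance of $y\mapsto H(X|Y=y)$, and
\begin{equation}\label{eq:classical}
 F_{f,r}(x):=\E f\!\left(\Phi\!\left(\frac{x+\sqrt r\,G}{\sqrt{1-r}}\right)\right),\qquad G\sim N(0,1),
\end{equation}
where $\Phi$ is the standard normal distribution function and $\Phi(t/0):=\ind\{t\ge0\}$.

In the quantum case the function $H(X|Y=y)-H$ becomes an observable on $E$. In finite dimensions it is $B=\rho_E^{-1/2}\beta\rho_E^{-1/2}$, with
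\begin{equation}\label{eq:beta-finite}
 \beta=\rho_E\log\rho_E-\Tr_X[\rho\log\rho]-H\rho_E .
\end{equation}
This observable need not commute with $\rho_E$. Its variance splits into contributions $v(\omega)$ from the Bohr frequencies $\omega=|\log(\lambda_e/\lambda_{e'})|$. In the central limit, the part at frequency zero becomes a classical Gaussian variable $q_0$. The part at $\omega>0$ becomes a quadrature $q_\omega$ of an oscillator in a thermal state with Boltzmann factor $e^{-\omega}$. With $\gamma$ the product of these thermal states, the fixed-marginal leakage converges to
\begin{equation}\label{eq:informal}
 \E_{q_0}\,\DD\!\left(\gamma^{1/2}\,\Phi\!\left(\frac{-L+\sum_\omega\sqrt{v(\omega)}\,q_\omega}{\sqrt{V-\sum_\omega v(\omega)}}\right)\gamma^{1/2}\,\middle\|\,\gamma\right).
\end{equation}
The single number $V_1$ of the classical theory is thus replaced by the function $v$. If the reference marginal is optimized, the oscillators disappear and the limit is $f(\Phi(-L/\sqrt V))$ for every regular extension of $D_f$.

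The result is also new for countable classical alphabets. For that case, \cite{bct} anticipates hypotheses on moments, support growth, and uniform integrability. A finite second moment turns out to be enough.

\subsection{Related work}

The closest work is \cite{bct}, whose main theorem is the finite classical case of Theorem~\ref{thm:main}. We take from it the two criteria, the class of generators, and the plan of separating a light part of the source from a heavy part. Two quantum cases were known in finite dimensions. Tomamichel and Hayashi \cite{th} treated the purified distance with optimized marginal. Shen, Gao, and Cheng \cite{sgc} treated the trace distance, and Regula and Tomamichel \cite{rt} extended their converse to all hash functions. In both cases the profile depends only on $V$.

The partially smoothed conditional min-entropy was introduced by Anshu, Berta, Jain, and Tomamichel \cite{abjt}. Abdelhadi and Renes \cite{ar} found its second-order term for pure states and some other special cases, and left general states open. Recent work determines strong converse exponents for fixed-marginal extraction \cite{rubboli} and for partial smoothing and state merging \cite{bcrt}, as well as trace-distance exponents \cite{rc}. Those results concern rates at a fixed distance from $H$.

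Several of our tools have earlier sources. The relative modular operator is used for second-order hypothesis testing in \cite{dpr}. Lemma~\ref{lem:tomita} is a form of Tomita's resolvent lemma \cite[Ch.~VI]{takesaki}. Hashing a non-positive operator dominated by $\rho$ is an idea of \cite{rt}. Our converse combines pinching with a rounded spectrum \cite{th} and a test spanned by projected eigenvectors, as in \cite{li}. Thermal oscillators are familiar from the quantum central limit theorem \cite{gvv} and from local asymptotic normality \cite{gj,kg}, and the transfer of collective fluctuations to a bosonic system by an interaction appears in \cite{gjk}. We prove the versions needed here.

\section{Formal Statement of Main Results}

This section defines the quantum profile and states the limit theorem and its consequences.

\subsection{Optimal leakage and the quantum Gaussian profile}

For a regular $\DD$ and a classical-quantum state, define
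\begin{align}
 d^\uparrow_\DD(M;\rho_{XE})&:=\inf\,\DD(\rho_{ZES}\|U_Z\otimes\rho_E\otimes P_S),\\
 d^\downarrow_\DD(M;\rho_{XE})&:=\inf\,\inf_{\tau_{ES}}\DD(\rho_{ZES}\|U_Z\otimes\tau_{ES}).
\end{align}
The outer infima run over hash families with a finite seed and $M$ outputs, and $\tau_{ES}$ runs over all states.

For any bipartite state put $\kappa:=(K-H)\Omega$ and $\beta:=\Tr_A[\kappa\Omega^*]$. In finite dimensions this is \eqref{eq:beta-finite}. The \emph{variance spectrum} is
\begin{equation}\label{eq:spectrum}
 v(\omega):=\sum_{e,e':\,|\log(\lambda_e/\lambda_{e'})|=\omega}\frac{|\bra e\beta\ket{e'}|^2}{\lambda_{e'}},\qquad\omega\ge0 .
\end{equation}
We show in Section~\ref{sec:product} that $|v|:=\sum_\omega v(\omega)\le V$.

Let $v$ now be any nonnegative function of finite support with $|v|\le V$. For each $\omega>0$ in its support, take an oscillator with annihilation operator $b_\omega$, and set
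\begin{equation}
 \gamma:=\bigotimes_{\omega>0}(1-e^{-\omega})e^{-\omega b_\omega^*b_\omega},\qquad
 q_\omega:=\sqrt{\tanh(\omega/2)}\,(b_\omega+b_\omega^*).
\end{equation}
The $q_\omega$ commute, and in the state $\gamma$ they are independent standard normal variables. Let $q_0$ be a further, classical, standard normal variable. Define
\begin{align}
 Q_v(x)&:=\Phi\!\left(\frac{x\sqrt V+\sum_{\omega\ge0}\sqrt{v(\omega)}\,q_\omega}{\sqrt{V-|v|}}\right),\label{eq:Q}\\
 \FF_{\DD,v}(x)&:=\E_{q_0}\,\DD\bigl(\gamma^{1/2}Q_v(x)\gamma^{1/2}\,\big\|\,\gamma\bigr).\label{eq:profile}
\end{align}
By Lemma~\ref{lem:profile}, this profile is uniformly continuous as a function of $\sqrt v\in\ell^2$. We extend it by continuity to spectra of infinite support, which arise only when $E$ is infinite-dimensional.

\begin{theorem}[Second-order leakage against quantum side information]\label{thm:main}
Let $\rho_{XE}$ be a classical-quantum state with $\cX$ countable, $E$ separable, and $0<V<\infty$. Let $v$ be its variance spectrum and let $\DD$ be a regular quantum $f$-divergence. If $M_n$ satisfies \eqref{eq:rate}, then
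\begin{align}
 \lim_{n\to\infty}d^\uparrow_\DD(M_n;\rho_{XE}^{\otimes n})&=\FF_{\DD,v}\!\left(-\frac L{\sqrt V}\right),\label{eq:main-up}\\
 \lim_{n\to\infty}d^\downarrow_\DD(M_n;\rho_{XE}^{\otimes n})&=f\!\left(\Phi\!\left(-\frac L{\sqrt V}\right)\right).\label{eq:main-down}
\end{align}
Any two-universal families attain both limits. If $\cX$ is infinite, it suffices that they be two-universal on sufficiently large finite subsets of $\cX^n$.
\end{theorem}

For classical side information, $\beta$ is diagonal with entries $P_Y(y)(H(X|Y=y)-H)$. Hence $v$ is concentrated at zero, $v(0)=V_1$, and $\FF_{\DD,v}=F_{f,V_1/V}$. In general, Lemma~\ref{lem:profile} places the profile between two classical ones:
\begin{equation}\label{eq:envelope}
 f(\Phi(x))\le F_{f,r_-}(x)\le\FF_{\DD,v}(x)\le F_{f,r_+}(x)\le f(0)\Phi(-x),
\end{equation}
where $r_-:=V^{-1}\sum_\omega v(\omega)\sech^2(\omega/2)$ and $r_+:=|v|/V$. For the trace distance, $f(t)=(1-t)_+$ and all five expressions agree. This recovers the profile of \cite{sgc,rt}.

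\subsection{Fixed-leakage expansions}

For $\star\in\{\uparrow,\downarrow\}$, let $\ell^\star_\DD(\delta;\rho_{XE})$ be the supremum of $\log M$ over powers of two $M$ with $d^\star_\DD(M;\rho_{XE})\le\delta$.

\begin{corollary}[Fixed leakage]\label{cor:fixed}
In the setting of Theorem~\ref{thm:main}, let $f$ be strictly decreasing on $(0,1)$. Then $\FF_{\DD,v}$ is a decreasing bijection from $\R$ onto $(0,f(0))$, and for every $\delta\in(0,f(0))$,
\begin{align}
 \ell^\uparrow_\DD(\delta;\rho_{XE}^{\otimes n})&=nH-\sqrt{nV}\,\FF_{\DD,v}^{-1}(\delta)+o(\sqrt n),\\
 \ell^\downarrow_\DD(\delta;\rho_{XE}^{\otimes n})&=nH-\sqrt{nV}\,\Phi^{-1}(f^{-1}(\delta))+o(\sqrt n).
\end{align}
\end{corollary}

\subsection{R\'enyi divergences as a corollary}

For $0<\alpha<1$ and $z\ge\max\{\alpha,1-\alpha\}$, put
\begin{equation}
 \mathsf Q_{\alpha,z}(\rho\|\tau):=\bigl\|\rho^{\frac\alpha{2z}}\tau^{\frac{1-\alpha}{2z}}\bigr\|_{2z}^{2z},\qquad
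 D_{\alpha,z}:=-\frac{\log\mathsf Q_{\alpha,z}}{1-\alpha}.
\end{equation}
The choice $z=1$ gives the Petz divergence, and $z=\alpha\ge1/2$ gives the sandwiched divergence. Define
\begin{equation}
 \GG_{\alpha,z}(x):=\E_{q_0}\,\mathsf Q_{\alpha,z}\bigl(\gamma^{1/2}Q_v(x)\gamma^{1/2}\,\big\|\,\gamma\bigr),
\end{equation}
again extended by continuity in $v$. In the sandwiched case the integrand is $\Tr(\gamma^{1/(2\alpha)}Q_v(x)\gamma^{1/(2\alpha)})^\alpha$. For the fidelity $\mathsf F(\rho,\tau):=\|\sqrt\rho\sqrt\tau\|_1$ we abbreviate
\begin{equation}\label{eq:G}
 \GG(x):=\GG_{1/2,1/2}(x)=\E_{q_0}\bigl\|Q_v(x)^{1/2}\gamma\bigr\|_1 .
\end{equation}

\begin{corollary}[R\'enyi and purified-distance criteria]\label{cor:renyi}
In the setting of Theorem~\ref{thm:main}, the optimal leakages measured by $D_{\alpha,z}$, with fixed and with optimized marginal, converge respectively to
\begin{equation}
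 -\frac1{1-\alpha}\log\GG_{\alpha,z}\!\left(-\frac L{\sqrt V}\right)
 \qquad\text{and}\qquad
 -\frac\alpha{1-\alpha}\log\Phi\!\left(-\frac L{\sqrt V}\right).
\end{equation}
The largest key length at purified distance at most $\delta\in(0,1)$ from $U_Z\otimes\rho_E^{\otimes n}\otimes P_S$ is
\begin{equation}
 nH-\sqrt{nV}\,\GG^{-1}\bigl(\sqrt{1-\delta^2}\bigr)+o(\sqrt n).
\end{equation}
\end{corollary}

\begin{proof}
The function $(1-\mathsf Q_{\alpha,z})/(1-\alpha)$ is regular with generator $(1-t^\alpha)/(1-\alpha)$. Both $D_{\alpha,z}$ and the purified distance $\sqrt{1-\mathsf F^2}$ are continuous increasing functions of a divergence of this form. Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:fixed}.
\end{proof}

Substituting $|v|$ for $V_1$ in the classical formula gives a wrong answer. Suppose that $E$ is finite-dimensional and $v(\omega)>0$ for some $\omega>0$. The classical formula would give $\E\Tr Q_v^{1/2}\gamma$ in place of \eqref{eq:G}. Equality in $\Tr Q_v^{1/2}\gamma\le\|Q_v^{1/2}\gamma\|_1$ requires $Q_v$ to commute with $\gamma$. The vacuum would then be an eigenvector of $Q_v$, which is impossible for a nonconstant function of the quadratures. So the true fidelity is strictly larger at every $x$.

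\subsection{Partial smoothing}

For a bipartite state define
\begin{equation}
 \mathcal F(h;\rho_{AE}):=\sup\bigl\{\mathsf F(\tilde\rho_{AE},\rho_{AE}):0\le\tilde\rho_{AE}\le e^{-h}\,1_A\otimes\rho_E,\ \tilde\rho_E\le\rho_E\bigr\}.
\end{equation}
The partially smoothed conditional min-entropy $H^\delta_{\min}(A|\dot E)_\rho$ of \cite{abjt} is the supremum of those $h$ for which $\mathcal F(h;\rho_{AE})\ge\sqrt{1-\delta^2}$.

\begin{theorem}[Partially smoothed conditional min-entropy]\label{thm:partial}
For every state $\rho_{AE}$ on separable spaces with $0<V<\infty$ and every $\delta\in(0,1)$,
\begin{equation}\label{eq:partial}
 H^\delta_{\min}(A^n|\dot E^n)_{\rho^{\otimes n}}=nH-\sqrt{nV}\,\GG^{-1}\bigl(\sqrt{1-\delta^2}\bigr)+o(\sqrt n),
\end{equation}
where $\GG$ is formed from the variance spectrum of $\rho_{AE}$.
\end{theorem}

For a pure state, $v(0)=V$ and $\GG=\Phi$, which is the second-order term found in \cite{ar}. For state merging of a finite-dimensional pure state with reference system $E$, the optimal entanglement cost at purified distance $\delta$ lies between $-H^\delta_{\min}(A|\dot E)$ and $-H^{\delta-\delta'}_{\min}(A|\dot E)+O(\log(1/\delta'))$ for $0<\delta'<\delta$ \cite[Theorem~6]{abjt}. Hence the negative of \eqref{eq:partial} is also the second-order expansion of that cost.

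\section{One-Shot Bounds}\label{sec:oneshot}

This section reduces all three optimization problems to one operator on $E$. For a threshold $h$, define the light vector, its marginal, and its weight by
\begin{equation}
 \xi_h:=\ind\{K\ge h\}\Omega,\qquad\Sigma_h:=\Tr_A[\xi_h\xi_h^*],\qquad p_h:=\Tr\Sigma_h=\Prb\{J\ge h\}.
\end{equation}
For an integer $w\ge1$, the error in our bounds is controlled by
\begin{align}
 \chi(h)&:=\bigl\|\Tr_A[\xi_h\Omega^*]-\Sigma_h\bigr\|_1+\min_{0\le\sigma\le\rho_E}\|\Sigma_h-\sigma\|_1,\\
 \eps=\eps(h,w)&:=\frac1w+\sqrt{\Prb\{|J-h|\le4w\}}+\chi(h).\label{eq:eps}
\end{align}
The minimum exists because the order interval is compact in trace norm. For classical states $\chi(h)=0$. We will often use $e^{-w/2}\le1/w$ and $\|\Tr_A[\zeta\zeta'^*]\|_1\le\|\zeta\|_2\|\zeta'\|_2$.

Let $\varpi(u)$ be the supremum of $|\DD(\sigma\|\tau)-\DD(\sigma'\|\tau')|$ over subnormalized $\sigma,\sigma'$ and states $\tau,\tau'$ with $\|\sigma-\sigma'\|_1+\|\tau-\tau'\|_1\le u$. By (D3), $\varpi(u)\to0$ as $u\downarrow0$.

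\begin{lemma}\label{lem:basic}
For subnormalized first arguments, $\DD$ takes values in $[0,f(0)]$, satisfies (D2), is convex, and is unchanged when both arguments are tensored with the same state. Moreover, $\DD(p\tau\|\tau)=f(p)$ for $p\in[0,1]$, and $\DD$ is nonincreasing in its first argument. Finally,
\begin{equation}\label{eq:monotone}
 \Tr(\sigma-\sigma')_+\le u\quad\Longrightarrow\quad\DD(\sigma'\|\tau)\le\DD(\sigma\|\tau)+2\varpi(2u).
\end{equation}
\end{lemma}

\begin{proof}
Call the extra dimension in Definition~\ref{def:regular} the flag. The reference has no weight there, so a channel may merge flags, split them, or replace them by any state without changing the reference. With (D1), this extends (D2) and tensor invariance to subnormalized operators. Convexity follows by discarding the label in (D2). Every pair of states can be prepared from an orthogonal classical pair and mapped to an equal pair, which gives the range. The pair $(p\tau,\tau)$ is interconvertible with the classical pair $((p,1-p),(1,0))$.

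If $\sigma\le\sigma'$, replacing the flag by the normalization of $(\sigma'-\sigma)\oplus(1-\Tr\sigma')$ proves monotonicity. For \eqref{eq:monotone}, apply this to $\sigma/(1+u)\le(\sigma'+(\sigma-\sigma')_+)/(1+u)$. These two operators are within $u$ of $\sigma$ and within $2u$ of $\sigma'$, respectively.
\end{proof}

Smooth cutoffs yield operator bounds with no dependence on the dimension. Let $\vartheta(k):=1/(1+e^{-k})$. The spectral theorem gives
\begin{equation}\label{eq:smooth}
 \|\vartheta(K-h\pm w)\Omega-\xi_h\|_2\le\sqrt{\Prb\{|J-h|\le4w\}}+e^{-w}\le\eps-\chi(h).
\end{equation}

\begin{lemma}\label{lem:tomita}
For $u\in\R$, one has $\vartheta(K-u)\Omega=\rho_E^{1/2}R$ with $\|R\|_\infty\le e^{-u/2}/2$. If $A=X$ is classical, then $R$ is block diagonal in $x$, and every positive operator $\tau_E$ of finite trace satisfies
\begin{equation}\label{eq:heavy}
 \bigl\|\tau_E^{1/2}\,\vartheta(u-K)\Omega\bigr\|_1\le\tfrac12e^{u/2}\sqrt{\Tr\tau_E}.
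\end{equation}
\end{lemma}

\begin{proof}
We have $\vartheta(k)=\frac12e^{k/2}\int e^{itk}\sech(\pi t)\,dt$, and $\sech(\pi t)$ is a probability density. Comparing matrix elements shows that one may take
\begin{equation}
 R=\tfrac12e^{-u/2}\int e^{-iut}\rho_E^{it}\rho^{-it}\sech(\pi t)\,dt,
\end{equation}
with powers of $\rho$ taken on its support. If $X$ is classical, then $\rho\le1_X\otimes\rho_E$. Hence $\rho^{1/2}=\rho_E^{1/2}N$ for a contraction $N$, and $\Tr_X[NN^*]=1_E$. The same comparison gives
\begin{equation}
 \vartheta(u-K)\Omega=\tfrac12e^{u/2}\int e^{-iut}\rho_E^{it}N\rho^{1/2-it}\sech(\pi t)\,dt .
\end{equation}
Since $\|\tau_E^{1/2}\rho_E^{it}N\|_2^2=\Tr\tau_E$ and $\|\rho^{1/2-it}\|_2=1$, H\"older's inequality proves \eqref{eq:heavy}.
\end{proof}

We use two standard facts about positive operators of finite trace.

\begin{fact}[Powers--St{\o}rmer \cite{ps}]\label{fact:ps}
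One has $\|\sqrt\sigma-\sqrt\tau\|_2^2\le\|\sigma-\tau\|_1$. Consequently, the projection $T$ onto the positive part of $\sigma-\tau$ satisfies $\Tr(1-T)\sigma+\Tr T\tau\le\mathsf F(\sigma,\tau)$.
\end{fact}

\begin{fact}[Sakai \cite{sakai}]\label{fact:sakai}
If $\tau\le\sigma$, then $\tau=T\sigma T$ for some operator $0\le T\le1$.
\end{fact}

For an operator $C=\sum_x\ket x\bra x\otimes C_x$, write $\varphi(C):=\sum_x\ket{\varphi(x)}\bra{\varphi(x)}\otimes C_x$. The first converse loses nothing by pinching, because every operator below $\rho_E$ is almost block diagonal with respect to a coarse partition of the spectrum.

\begin{lemma}[Fixed-marginal converse]\label{lem:converse}
With $h=\log M$, one has $d^\uparrow_\DD(M;\rho_{XE})\ge\DD(\Sigma_h\|\rho_E)-3\varpi(34\eps)$.
\end{lemma}

\begin{proof}
By (D2) it suffices to treat a single hash $\varphi$. Put $\tau:=U_Z\otimes\rho_E$.

\emph{Choice of a pinching.} Let $\sigma=\rho_E^{1/2}Y_0\rho_E^{1/2}$, with $0\le Y_0\le1$, attain the minimum in $\chi(h)$. For $k\ge0$, let $P_k$ be the spectral projection of $\rho_E$ for $(e^{-k-1},e^{-k}]$. For $d\ge1$,
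\begin{equation}
 \|P_k\sigma P_{k+d}\|_1\le\|P_k\rho_E^{1/2}\|_1\,\|\rho_E^{1/2}P_{k+d}\|_\infty\le e^{(1-d)/2}\Tr P_k\rho_E .
\end{equation}
For an offset $l\in\{0,\dots,w-1\}$, let $\Pi_j$ be the sum of the $P_k$ with $jw\le k+l<(j+1)w$, and let $\cP$ be the pinching by the $\Pi_j$. At most $d$ offsets separate $k$ from $k+d$. Averaging over $l$, we find an offset with
\begin{equation}\label{eq:pinch}
 \|\cP(\sigma)-\sigma\|_1\le\frac2w\sum_{d\ge1}d\,e^{(1-d)/2}\le\frac{13}w .
\end{equation}
Put $\bar\lambda_j:=e^{l-jw}$ and $\bar\tau:=U_Z\otimes\sum_j\bar\lambda_j\Pi_j$, so that $\tau\le\bar\tau\le e^w\tau$. Below, ``block diagonal'' refers to both $z$ and $j$. Block-diagonal operators commute with $\bar\tau$, and they act on $XE$ through the substitution $z=\varphi(x)$.

\emph{The heavy part has small support.} Let $Q_{x,j}$ be the projection $\ind\{\rho_x>e^{3w}\bar\lambda_j/M\}$, and set
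\begin{equation}
 \eta:=\sum_{x,j}\ket x\bra x\otimes\Pi_jQ_{x,j}\rho_x^{1/2},\qquad\xi:=\Omega-\eta .
\end{equation}
The vector $\xi-\xi_h$ consists of some of the components of $\Omega$ with $h-4w<K<h$. Hence $\|\xi-\xi_h\|_2^2\le\Prb\{|J-h|\le4w\}$. With \eqref{eq:pinch}, the operator $\Sigma':=\Tr_X[\xi\xi^*]$ satisfies
\begin{equation}\label{eq:sigma-prime}
 \|\cP(\Sigma')-\Sigma_h\|_1\le2\|\xi-\xi_h\|_2+2\chi(h)+13/w\le13\eps .
\end{equation}
Let $T_0$ be the projection whose $(z,j)$ block projects onto the span of the ranges of $\Pi_jQ_{x,j}$ with $\varphi(x)=z$. Then $T_0\eta=\eta$. Counting ranks and summing a geometric series gives
\begin{equation}\label{eq:rank}
 \Tr T_0\bar\tau\le\sum_{x,j}\frac{\bar\lambda_j}M\rank Q_{x,j}
 =\sum_i\ \sum_{j:\,\bar\lambda_j<Me^{-3w}r_i}\frac{\bar\lambda_j}M\le2e^{-3w}.
\end{equation}

\emph{The light part of the output.} Let $\rho':=\cP(\varphi(\rho))$ and $T:=\ind\{\rho'>e^w\bar\tau\}$. The projection $T$ is block diagonal and commutes with $\rho'$. Therefore $\Gamma:=(1-T)\rho'$ satisfies $0\le\Gamma\le e^w\bar\tau$, and $\Tr T\tau\le e^{-w}$.

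Take any $0\le Y\le1$ on $E$ that commutes with all $\Pi_j$, and put $\zeta:=(1-T)\Omega$. Block-diagonal operators have the same expectation in $\varphi(\rho)$ and in $\rho'$. Thus
\begin{align}
 \langle\Omega,Y\zeta\rangle&=\langle\zeta,Y\zeta\rangle=\Tr Y\Gamma,\\
 \|T_0Y\zeta\|_2^2&=\Tr T_0Y\Gamma Y\le e^w\Tr T_0\bar\tau\le2e^{-2w}.
\end{align}
Using $\Omega=\xi+T_0\eta$ and Cauchy--Schwarz, we obtain
\begin{equation}
 \Tr Y\Gamma\le|\langle\xi,Y\zeta\rangle|+2e^{-w}\le\tfrac12\Tr Y\Sigma'+\tfrac12\Tr Y\Gamma+2e^{-w}.
\end{equation}
Maximizing over $Y$ shows that $\Gamma_E:=\Tr_Z\Gamma$ satisfies $\Tr(\Gamma_E-\cP(\Sigma'))_+\le4e^{-w}$. By \eqref{eq:sigma-prime}, $\Tr(\Gamma_E-\Sigma_h)_+\le17\eps$.

\emph{Data processing.} Apply $\cP$ and measure $\{T,1-T\}$. On the outcome $T$ output the flag, and otherwise discard $Z$. This channel maps $\varphi(\rho)$ to $\Gamma_E\oplus(1-\Tr\Gamma_E)$. It maps $\tau$ to a state within $2\sqrt{\Tr T\tau}+\Tr T\tau\le3\eps$ of $\rho_E\oplus0$. Hence $\DD(\varphi(\rho)\|\tau)\ge\DD(\Gamma_E\|\rho_E)-\varpi(3\eps)$, and \eqref{eq:monotone} completes the proof.
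\end{proof}

\begin{lemma}[Optimized-marginal converse]\label{lem:converse-down}
With $h=\log M$, one has $d^\downarrow_\DD(M;\rho_{XE})\ge f(p_h+2\sqrt\eps+2\eps)-\varpi(2\eps)$.
\end{lemma}

\begin{proof}
After dephasing $S$, we may assume that the reference is $\tau=U_Z\otimes\sum_s\tau_s\otimes\ket s\bra s$. Put $\eta:=\vartheta(h-w-K)\Omega$ and $\nu:=\sum_sP_S(s)\varphi_s(\eta\eta^*)\otimes\ket s\bra s$. The trace norm of a row of operators is at most the sum of their trace norms. With \eqref{eq:heavy}, this gives
\begin{equation}
 \mathsf F(\nu,\tau)\le\sum_s\sqrt{\frac{P_S(s)}M}\,\|\tau_s^{1/2}\eta\|_1\le\tfrac12e^{-w/2}\sum_s\sqrt{P_S(s)\Tr\tau_s}\le\eps .
\end{equation}
Fact~\ref{fact:ps} provides a projection $T$, classical on $ZS$, with $\Tr(1-T)\nu\le\eps$ and $\Tr T\tau\le\eps$. Let its block $T_s$ act on $XE$ through $\varphi_s$, and put $t:=\Tr T\rho_{ZES}=\E_S\|T_S\Omega\|_2^2$. By \eqref{eq:smooth}, the vector $\eta_h:=\Omega-\xi_h$ satisfies $\E_S\|(1-T_S)\eta_h\|_2\le\sqrt\eps+\eps$. Hence
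\begin{equation}
 1-p_h=\langle\Omega,\eta_h\rangle\le\sqrt{t(1-p_h)}+\sqrt\eps+\eps\le\tfrac12(t+1-p_h)+\sqrt\eps+\eps .
\end{equation}
So $1-t\le p_h+2\sqrt\eps+2\eps$. Measuring $\{1-T,T\}$ gives $\DD(\rho_{ZES}\|\tau)\ge f(1-t)-\varpi(2\eps)$, and $f$ is nonincreasing.
\end{proof}

A family is \emph{two-universal} on a set if any two distinct elements of the set collide with probability at most $1/M$ \cite{cw}. On a finite set, the uniform distribution over all maps is an example. We need a second-moment bound for weights that are not positive.

\begin{lemma}\label{lem:second-moment}
If the family is two-universal on a finite set and the $G_x$ are Hilbert-space vectors indexed by that set, then
\begin{equation}
 \E_S\sum_z\Bigl\|\sum_{x:\varphi_S(x)=z}G_x-\frac1M\sum_xG_x\Bigr\|^2\le2\sum_x\|G_x\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The left side equals $\sum_{x,x'}c_{xx'}\langle G_x,G_{x'}\rangle$, where $c_{xx'}:=\Prb\{\varphi_S(x)=\varphi_S(x')\}-1/M$. The scalar case of this identity shows that $c$ is positive semidefinite. Its off-diagonal entries are nonpositive. Evaluating its quadratic form at $(\|G_x\|)_x$ therefore gives $\sum_{x\ne x'}|c_{xx'}|\,\|G_x\|\|G_{x'}\|\le\sum_xc_{xx}\|G_x\|^2$. Since $c_{xx}\le1$, the claim follows.
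\end{proof}

\begin{lemma}[Achievability]\label{lem:direct}
Let $h=\log M$. There is a finite set $\cX_0\subseteq\cX$ such that every family that is two-universal on $\cX_0$ satisfies, for all states $\tau_E$,
\begin{equation}
 \DD(\rho_{ZES}\|U_Z\otimes\tau_E\otimes P_S)\le\DD(\Sigma_h\|\tau_E)+2\varpi(16\eps).
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi:=\vartheta(K-h-w)\Omega$ and $\eta:=\Omega-\xi$. Then
\begin{equation}
 \rho=C+\eta\eta^*,\qquad C:=\xi\Omega^*+\eta\xi^*=\xi\Omega^*+\Omega\xi^*-\xi\xi^* .
\end{equation}
By \eqref{eq:smooth}, $\|\Tr_XC-\Sigma_h\|_1\le2\chi(h)+4\|\xi-\xi_h\|_2\le4\eps$. Choose $\cX_0$ with $\sum_{x\notin\cX_0}\|C_x\|_1\le\eps$.

By Lemma~\ref{lem:tomita}, each of $\xi\Omega^*$ and $\xi\eta^*$ has the form $\rho_E^{1/2}G$, where $G$ is block diagonal in $x$ and $\|G\|_2^2\le e^{-w}/(4M)$. For any operators $D_z$ one has $\sum_z\|\rho_E^{1/2}D_z\|_1\le(M\sum_z\|D_z\|_2^2)^{1/2}$. Apply this inequality, Jensen's inequality, and Lemma~\ref{lem:second-moment} to the restriction of each $G$ to $\cX_0$. The symbols outside $\cX_0$ contribute at most $2\eps$, so
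\begin{equation}
 \E_S\|\varphi_S(C)-U_Z\otimes\Tr_XC\|_1\le\sqrt2\,e^{-w/2}+2\eps\le4\eps .
\end{equation}
Since $\varphi_s(\eta\eta^*)\ge0$, it follows that $\Tr(U_Z\otimes\Sigma_h\otimes P_S-\rho_{ZES})_+\le8\eps$. Now use Lemma~\ref{lem:basic}.
\end{proof}

The same operator $\Sigma_h$ governs partial smoothing.

\begin{lemma}\label{lem:partial}
Every bipartite state satisfies $-6\sqrt\eps\le\mathcal F(h;\rho_{AE})-\mathsf F(\Sigma_h,\rho_E)\le\eps$.
\end{lemma}

\begin{proof}
Let $\tilde\rho$ be feasible. Polar decomposition gives an operator $\zeta$ with $\zeta\zeta^*\le\tilde\rho$ and $\langle\zeta,\Omega\rangle=\mathsf F(\tilde\rho,\rho)$. In particular, $\|\rho_E^{-1/2}\zeta\|_\infty\le e^{-h/2}$. For $\eta:=\ind\{K<h-w\}\Omega$, Cauchy--Schwarz in the eigenbasis of $K$ yields
\begin{equation}
 |\langle\zeta,\eta\rangle|\le\|\rho_E^{-1/2}\zeta\rho^{1/2}\|_2\,\|e^{K/2}\eta\|_2\le e^{-w/2}.
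\end{equation}
Also $\|\Omega-\xi_h-\eta\|_2^2\le\Prb\{|J-h|\le4w\}$. By Uhlmann's theorem, $|\langle\zeta,\xi_h\rangle|\le\mathsf F(\Tr_A[\zeta\zeta^*],\Sigma_h)\le\mathsf F(\rho_E,\Sigma_h)$. These three estimates prove the upper bound.

For the lower bound, put $\xi:=\vartheta(K-h-w)\Omega$, $\Sigma':=\Tr_A[\xi\xi^*]$, and $\sigma:=\Sigma'+\eps\rho_E$. Fact~\ref{fact:sakai} gives $0\le Y\le\eps^{-1/2}$ with $Y\sigma Y=\rho_E$. This identity implies
\begin{equation}
 Y\Sigma'Y\le\rho_E,\qquad Y\rho_EY\le\rho_E/\eps,\qquad\mathsf F(\sigma,\rho_E)=\Tr\bigl(\sigma^{1/2}Y\sigma Y\sigma^{1/2}\bigr)^{1/2}=\Tr Y\sigma .
\end{equation}
By Lemma~\ref{lem:tomita} and $\eps\ge e^{-w}$, the operator $\tilde\rho:=Y\xi\xi^*Y$ is feasible. By \eqref{eq:smooth}, $\|\Tr_A[\xi\Omega^*]-\Sigma'\|_1\le3\eps$. Hence
\begin{equation}
 \mathsf F(\tilde\rho,\rho)\ge|\langle\Omega,Y\xi\rangle|\ge\Tr Y\Sigma'-3\sqrt\eps\ge\mathsf F(\sigma,\rho_E)-4\sqrt\eps\ge\mathsf F(\Sigma',\rho_E)-4\sqrt\eps .
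\end{equation}
Finally, $\|\Sigma'-\Sigma_h\|_1\le2\eps$, so replacing $\Sigma'$ by $\Sigma_h$ costs at most $\sqrt{2\eps}$ by Fact~\ref{fact:ps}.
\end{proof}

\section{Conditional Product Asymptotics}\label{sec:product}

This section evaluates $\Sigma_h$ for $\rho_{AE}^{\otimes n}$ in two steps. We first express it through a collective observable on $E^n$, and then move that observable onto oscillators by a unitary that preserves the reference state. Write $\rho_n:=\rho_E^{\otimes n}$ and $\Omega_n:=\Omega^{\otimes n}$. For a one-copy operator $O$, put $\widehat O_n:=n^{-1/2}\sum_{i=1}^nO^{(i)}$. Let $K_n:=\widehat{(K-H)}_n$, whose law in $\Omega_n$ converges to $N(0,V)$.

The operator $\beta$ is Hermitian, because
\begin{equation}
 \bra e\beta\ket{e'}=(\log\lambda_e-H)\lambda_e\delta_{ee'}-\sum_{a,i}r_i\log r_i\,\langle a,e|\psi_i\rangle\langle\psi_i|a,e'\rangle,
\end{equation}
and the series converges absolutely when $V<\infty$. The map $Y\rho_E^{1/2}\mapsto Y\Omega$, for bounded $Y$ on $E$, extends to an isometry $W$ on the Hilbert--Schmidt operators on $E$. Testing against such $Y$ shows that
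\begin{equation}\label{eq:W}
 \Tr_A[\zeta\Omega^*]=(W^*\zeta)\rho_E^{1/2}.
\end{equation}
Thus $y:=W^*\kappa$ has matrix elements $\bra e\beta\ket{e'}/\sqrt{\lambda_{e'}}$, and $|v|=\|y\|_2^2\le\|\kappa\|_2^2=V$.

The formal observable $\rho_E^{-1/2}\beta\rho_E^{-1/2}$ may be unbounded, so we truncate it. Let $B_m$ be its compression to the first $m$ vectors $\ket e$, shifted by a scalar so that $\Tr\rho_EB_m=0$. Since $\Tr\beta=0$, the vectors $y_m:=\rho_E^{1/2}B_m$ converge to $y$. Also $\|y_m\|_2\le\|y\|_2$. Let $v_m$ be given by \eqref{eq:spectrum} with $\rho_E^{1/2}B_m\rho_E^{1/2}$ in place of $\beta$. Then $v_m$ has finite support, $|v_m|=\Tr\rho_EB_m^2\le V$, and
\begin{equation}\label{eq:vm}
 \|\sqrt{v_m}-\sqrt v\|_{\ell^2}\le\|y_m-y\|_2\longrightarrow0 .
\end{equation}

Call a function on $\R$ \emph{tame} if it is bounded and has finitely many discontinuities. We will repeatedly use the following estimate for a state $\tau$, an observable $O$, and a bounded function $g$. It follows by factoring $g$ and applying Cauchy--Schwarz:
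\begin{equation}\label{eq:L1}
 \|\tau^{1/2}g(O)\tau^{1/2}\|_1\le\Tr\tau\,|g|(O).
\end{equation}

\begin{lemma}[Conditional central limit theorem]\label{lem:clt}
For tame $g_1,g_2$, put $\phi_m(b):=\E(g_1\overline{g_2})(b+N_m)$ with $N_m\sim N(0,V-|v_m|)$. Then
\begin{equation}\label{eq:clt}
 \lim_{m\to\infty}\limsup_{n\to\infty}\Bigl\|\Tr_{A^n}\bigl[g_1(K_n)\Omega_n\,(g_2(K_n)\Omega_n)^*\bigr]-\rho_n^{1/2}\phi_m(\widehat{B}_{m,n})\rho_n^{1/2}\Bigr\|_1=0,
\end{equation}
where $\widehat B_{m,n}:=\widehat{(B_m)}_n$.
\end{lemma}

\begin{proof}
\emph{Reduction to exponentials.} Both operators in \eqref{eq:clt} are sesquilinear in $(g_1,g_2)$. The upper limit in $n$ of the trace norm of each is at most the product of the norms of $g_1$ and $g_2$ in $L^2(N(0,V))$. For the first operator this follows from the central limit theorem for $K_n$. For the second it follows from \eqref{eq:L1} and the convergence of the law of $\widehat B_{m,n}+N_m$ to $N(0,V)$. Trigonometric polynomials are dense in this $L^2$ space. We may therefore take $g_1(k)=e^{itk}$ and $g_2(k)=e^{isk}$. Put $u:=t-s$.

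\emph{Coherent vectors.} For $\zeta\perp\Omega$, let $c_n(\zeta):=e^{-\|\zeta\|^2/2}(\Omega+\zeta/\sqrt n)^{\otimes n}$. Then
\begin{equation}\label{eq:coherent}
 \langle c_n(\zeta),c_n(\zeta')\rangle\longrightarrow\exp\bigl(\langle\zeta,\zeta'\rangle-\tfrac12\|\zeta\|^2-\tfrac12\|\zeta'\|^2\bigr).
\end{equation}
A second-order expansion, which needs only $V<\infty$, gives
\begin{equation}
 \bigl\langle\Omega+it\kappa/\sqrt n,\ e^{it(K-H)/\sqrt n}\Omega\bigr\rangle=1+\frac{t^2V}{2n}+o(1/n).
\end{equation}
Hence $\|e^{itK_n}\Omega_n-c_n(it\kappa)\|_2\to0$. Put $\kappa_m:=\kappa+W(y_m-y)$. Then $\kappa_m\to\kappa$, and \eqref{eq:W} gives $\Tr_A[\kappa_m\Omega^*]=\rho_E^{1/2}B_m\rho_E^{1/2}$. In particular, $\kappa_m\perp\Omega$. By \eqref{eq:coherent}, we may replace the two vectors in \eqref{eq:clt} by $c_n(it\kappa_m)$ and $c_n(is\kappa_m)$ at a cost that vanishes in the iterated limit.

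\emph{The marginal.} Fix $m$, and write $B:=B_m$ and $V_m:=\|\kappa_m\|_2^2$. Expanding the one-copy factor gives
\begin{align}
 \Tr_{A^n}[c_n(it\kappa_m)c_n(is\kappa_m)^*]&=e^{-(t^2+s^2)V_m/2}\mu_n^{\otimes n},\\
 \mu_n&=\rho_E^{1/2}e^{iuB/\sqrt n}\rho_E^{1/2}+D/n+O(n^{-3/2})
\end{align}
in trace norm, where $D:=ts\Tr_A[\kappa_m\kappa_m^*]+\frac12u^2\rho_E^{1/2}B^2\rho_E^{1/2}$. We claim that
\begin{equation}\label{eq:claim}
 \bigl\|\mu_n^{\otimes n}-e^{\Tr D}\rho_n^{1/2}e^{iu\widehat B_n}\rho_n^{1/2}\bigr\|_1\longrightarrow0 .
\end{equation}
Let $D'=\rho_E^{1/2}Y\rho_E^{1/2}$ be the compression of $D$ to finitely many vectors $\ket e$, so that $Y$ is bounded and Hermitian. Put $\mu_n':=\rho_E^{1/2}e^{iuB/\sqrt n}(1+Y/n)\rho_E^{1/2}$. Both $\mu_n$ and $\mu'_n$ have trace norm at most $1+\|D\|_1/n+o(1/n)$. Telescoping the tensor powers gives
\begin{equation}
 \limsup_n\|\mu_n^{\otimes n}-\mu_n'^{\otimes n}\|_1\le e^{\|D\|_1}\|D-D'\|_1 .
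\end{equation}
Expanding the squared norm shows that $\|((1+Y/n)^{\otimes n}-e^{\Tr D'})\rho_n^{1/2}\|_2\to0$. So \eqref{eq:claim} holds with $\mu'_n$ and $D'$ in place of $\mu_n$ and $D$. Letting $D'\to D$ proves the claim.

Since $\Tr D=tsV_m+u^2|v_m|/2$, the total scalar factor is $e^{-u^2(V_m-|v_m|)/2}$. On the other hand, $\phi_m(b)=e^{iub}e^{-u^2(V-|v_m|)/2}$. As $V_m\to V$, the lemma follows.
\end{proof}

For the second step, fix $m$ and write $B=B_m$. Decompose
\begin{equation}
 B=\Lambda_0+\sum_{\omega>0}(\Lambda_\omega+\Lambda_\omega^*),
\end{equation}
where $\Lambda_\omega$ collects the matrix elements $\bra eB\ket{e'}$ with $\lambda_e/\lambda_{e'}=e^\omega$. The sum runs over the finitely many $\omega>0$ with $v_m(\omega)>0$. We have $\rho_E\Lambda_\omega=e^\omega\Lambda_\omega\rho_E$, and hence $\Tr\rho_E\Lambda_\omega\Lambda_\omega^*=e^\omega\Tr\rho_E\Lambda_\omega^*\Lambda_\omega$. It follows that
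\begin{equation}
 g_\omega^2:=\Tr\rho_E[\Lambda_\omega,\Lambda_\omega^*]=v_m(\omega)\tanh(\omega/2).
\end{equation}
Take the oscillators associated with $v_m$, and put
\begin{equation}
 \Theta_n:=\rho_n\otimes\gamma,\qquad
 \mathbf q:=\sum_{\omega>0}g_\omega(b_\omega+b_\omega^*)=\sum_{\omega>0}\sqrt{v_m(\omega)}\,q_\omega,\qquad
 Y_n:=\widehat\Lambda_{0,n}+\mathbf q .
\end{equation}

\begin{lemma}[Transfer to oscillators]\label{lem:swap}
There are unitaries $\mathcal U_n$ commuting with $\Theta_n$ such that, for every tame $\phi$,
\begin{equation}\label{eq:swap}
 \bigl\|\mathcal U_n\bigl(\rho_n^{1/2}\phi(\widehat B_n)\rho_n^{1/2}\otimes\gamma\bigr)\mathcal U_n^*-\Theta_n^{1/2}\phi(Y_n)\Theta_n^{1/2}\bigr\|_1\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
If $B=\Lambda_0$, take $\mathcal U_n=1$. Otherwise put $a_\omega:=\widehat\Lambda_{\omega,n}/g_\omega$ and
\begin{equation}
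 \mathcal G:=\sum_{\omega>0}(a_\omega^*b_\omega-a_\omega b_\omega^*),\qquad\mathcal U_n:=e^{-\pi\mathcal G/2}.
\end{equation}
The state $\Theta_n$ is faithful, so its eigenspaces are finite-dimensional. Each of $a_\omega,b_\omega$, their adjoints, and $\widehat\Lambda_{0,n}$ maps an eigenspace into an eigenspace. The frequencies of $a_\omega^*$ and $b_\omega$ cancel, so the anti-Hermitian operator $\mathcal G$ preserves every eigenspace. Thus $e^{\theta\mathcal G}$ is a well-defined unitary that commutes with $\Theta_n$. The commutators below are computed on the algebraic span of the eigenspaces. The norm $\|O\|_\Theta:=\|O\Theta_n^{1/2}\|_2$ is invariant under conjugation by $e^{\theta\mathcal G}$.

\emph{The observables are exchanged.} We have $[\mathcal G,b_\omega]=a_\omega$ and
\begin{equation}
 [\mathcal G,a_\omega]=\sum_{\nu>0}\bigl([a_\nu^*,a_\omega]b_\nu-[a_\nu,a_\omega]b_\nu^*\bigr).
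\end{equation}
Each commutator on the right is an average $n^{-1}\sum_iO^{(i)}$ of a bounded one-copy operator. It therefore differs from its mean by $O(n^{-1/2})$ in $\|\cdot\|_\Theta$. The mean of $[a_\omega^*,a_\omega]$ is $-1$. All other means vanish, because the operators have nonzero frequency. The same reasoning applies to the adjoints and to $[\mathcal G,\widehat\Lambda_{0,n}]$. With $\mathbf q_n:=\sum_{\omega>0}g_\omega(a_\omega+a_\omega^*)$, we obtain
\begin{equation}
 [\mathcal G,\mathbf q]=\mathbf q_n,\qquad
 \|[\mathcal G,\mathbf q_n]+\mathbf q\|_\Theta+\|[\mathcal G,\widehat\Lambda_{0,n}]\|_\Theta=O(n^{-1/2}).
\end{equation}
Consequently, the derivative of $e^{\theta\mathcal G}(\widehat\Lambda_{0,n}+\cos\theta\,\mathbf q_n+\sin\theta\,\mathbf q)e^{-\theta\mathcal G}$ has norm $O(n^{-1/2})$, uniformly in $\theta$. Integrating over $[0,\pi/2]$ shows that the bounded observable $X_n:=\mathcal U_n\widehat B_n\mathcal U_n^*$ satisfies
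\begin{equation}\label{eq:XY}
 \|X_n-Y_n\|_\Theta=O(n^{-1/2}).
\end{equation}

\emph{Their exponentials are exchanged.} Let $\mathcal N$ be the total number operator of the oscillators, and let $P_N:=\ind\{\mathcal N\le N\}$. Put
\begin{equation}
 \psi(s):=e^{is\mathbf q}\gamma^{1/2},\qquad\zeta(s):=e^{is\widehat\Lambda_{0,n}}\rho_n^{1/2}\otimes P_N\psi(s).
\end{equation}
Since $\Lambda_0$ commutes with $\rho_E$, the operator $\zeta(s)$ is $\Theta_n^{1/2}$ multiplied on the right by an operator of norm at most $\|\gamma^{-1/2}P_N\|_\infty$. Moreover, $\|\zeta'(s)-iY_n\zeta(s)\|_2=\|[P_N,\mathbf q]\psi(s)\|_2$. Integrating the derivative of $e^{-isX_n}\zeta(s)$ gives, for $u\in\R$,
\begin{equation}
 \|e^{iuX_n}\zeta(0)-\zeta(u)\|_2\le|u|\,\|\gamma^{-1/2}P_N\|_\infty\|X_n-Y_n\|_\Theta+\int_{-|u|}^{|u|}\|[P_N,\mathbf q]\psi(s)\|_2\,ds .
\end{equation}
The commutator $[P_N,\mathbf q]$ connects only the levels $N$ and $N+1$, and its norm is $O(\sqrt{N+1})$. The integrand is thus at most a constant times $\|\ind\{\mathcal N\ge N\}(\mathcal N+1)^{1/2}\psi(s)\|_2$. The displaced thermal state $\psi(s)\psi(s)^*$ has a mean number that is bounded for $|s|\le|u|$. By dominated convergence, the integral tends to zero as $N\to\infty$. In the same limit, $\zeta(0)$ and $\zeta(u)$ approach $\Theta_n^{1/2}$ and $e^{iuY_n}\Theta_n^{1/2}$, uniformly in $n$. Letting $n\to\infty$ and then $N\to\infty$, we conclude from \eqref{eq:XY} that $\|e^{iuX_n}-e^{iuY_n}\|_\Theta\to0$.

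The first operator in \eqref{eq:swap} equals $\Theta_n^{1/2}\phi(X_n)\Theta_n^{1/2}$, so \eqref{eq:swap} holds for trigonometric polynomials. The laws of $X_n$ and $Y_n$ in $\Theta_n$ both converge to the nondegenerate law $N(0,|v_m|)$. Approximation in $L^1$ of this law and \eqref{eq:L1} extend the result to tame $\phi$.
\end{proof}

Together, the two lemmas evaluate the one-shot quantities.

\begin{proposition}\label{prop:limit}
Let $h_n=nH-\sqrt{nV}\,x+o(\sqrt n)$, and form the quantities of Section~\ref{sec:oneshot} for $\rho_{AE}^{\otimes n}$. Then $p_{h_n}\to\Phi(x)$, $\eps(h_n,w)\to1/w$ for each fixed $w$, and
\begin{equation}
 \DD(\Sigma_{h_n}\|\rho_n)\longrightarrow\FF_{\DD,v}(x)
\end{equation}
for every regular $\DD$.
\end{proposition}

\begin{proof}
Let $g(k):=\ind\{k\ge-x\sqrt V\}$. The central limit theorem gives $p_{h_n}\to\Phi(x)$ and $\|\xi_{h_n}-g(K_n)\Omega_n\|_2\to0$. It also shows that the probability in \eqref{eq:eps} tends to zero. Apply Lemma~\ref{lem:clt} to the pairs $(g,g)$ and $(g,1)$. Both give
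\begin{equation}
 \phi_m(b)=\Phi\!\left(\frac{x\sqrt V+b}{\sqrt{V-|v_m|}}\right).
\end{equation}
Hence, in the iterated limit, both $\Sigma_{h_n}$ and $\Tr_{A^n}[\xi_{h_n}\Omega_n^*]$ are approximated in trace norm by $\sigma_{m,n}:=\rho_n^{1/2}\phi_m(\widehat B_{m,n})\rho_n^{1/2}$. Since $0\le\sigma_{m,n}\le\rho_n$, this proves that $\chi(h_n)\to0$.

Fix $m$. The observable $\widehat\Lambda_{0,n}$ commutes with $\rho_n$ and has finitely many eigenvalues. Let $b_n$ be a random variable with its law in $\rho_n$. By Lemmas~\ref{lem:basic} and \ref{lem:swap},
\begin{align}
 \DD(\sigma_{m,n}\|\rho_n)&=\DD\bigl(\Theta_n^{1/2}\phi_m(Y_n)\Theta_n^{1/2}\,\big\|\,\Theta_n\bigr)+o(1)\\
 &=\E\,\DD\bigl(\gamma^{1/2}\phi_m(b_n+\mathbf q)\gamma^{1/2}\,\big\|\,\gamma\bigr)+o(1).
\end{align}
The last integrand is a bounded monotone function of $b_n$. Either $b_n=0$ and $v_m(0)=0$, or $b_n$ converges in law to the nondegenerate law $N(0,v_m(0))$. In both cases the expectation converges to $\FF_{\DD,v_m}(x)$. Now let $m\to\infty$ and use (D3), \eqref{eq:vm}, and Lemma~\ref{lem:profile}(a) below.
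\end{proof}

\section{Proof of the Main Results}

We combine the one-shot bounds with Proposition~\ref{prop:limit}, and then establish the properties of the profile.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h_n:=\log M_n$ and $x:=-L/\sqrt V$, and apply the one-shot lemmas to $\rho_{XE}^{\otimes n}$. By Proposition~\ref{prop:limit}, their error terms vanish when first $n\to\infty$ and then $w\to\infty$.

\emph{Converse.} Lemma~\ref{lem:converse} gives $\liminf_nd^\uparrow_\DD\ge\FF_{\DD,v}(x)$. Lemma~\ref{lem:converse-down} and continuity of $f$ give $\liminf_nd^\downarrow_\DD\ge f(\Phi(x))$.

\emph{Achievability.} Lemma~\ref{lem:direct} with $\tau_E=\rho_n$ gives $\limsup_nd^\uparrow_\DD\le\FF_{\DD,v}(x)$. For the optimized criterion, take $\tau_E=\Sigma_{h_n}/p_{h_n}$. Then $\DD(\Sigma_{h_n}\|\tau_E)=f(p_{h_n})\to f(\Phi(x))$ by Lemma~\ref{lem:basic}.
\end{proof}

The next lemma concerns only the Gaussian model, and its proof does not use Section~\ref{sec:product}.

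\begin{lemma}\label{lem:profile}
Fix $V>0$ and a regular $\DD$.
\begin{itemize}
\item[(a)] $\FF_{\DD,v}(x)$ is uniformly continuous in $(x,\sqrt v)\in\R\times\ell^2$ on the set of finitely supported $v$ with $|v|\le V$. It therefore extends continuously to all $v$ with $|v|\le V$.
\item[(b)] The bounds \eqref{eq:envelope} hold. The profile is nonincreasing in $x$, with limits $f(0)$ at $-\infty$ and $0$ at $+\infty$.
\item[(c)] If $f$ is strictly decreasing on $(0,1)$, then the profile is strictly decreasing.
\end{itemize}
\end{lemma}

\begin{proof}
By Markov's inequality, a nonnegative random variable $t$ with $\E t\le u$ satisfies $\E\varpi(t)\le\hat\varpi(u):=\varpi(\sqrt u)+f(0)\sqrt u$. Regard the $q_\omega$ as independent standard normal variables, let $q_*$ be one more, and put
\begin{equation}
 S_v:=\sum_{\omega\ge0}\sqrt{v(\omega)}\,q_\omega+\sqrt{V-|v|}\,q_* .
\end{equation}
Then $S_v\sim N(0,V)$, and $Q_v(x)$ is the conditional probability of $\{x\sqrt V+S_v\ge0\}$ given $(q_\omega)_{\omega\ge0}$.

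(a) Adding an oscillator with $v(\omega)=0$ does not change the profile, so two spectra can be realized on the same oscillators. By \eqref{eq:L1},
\begin{equation}
 |\FF_{\DD,v}(x)-\FF_{\DD,v'}(x')|\le\hat\varpi\bigl(\E|Q_v(x)-Q_{v'}(x')|\bigr).
\end{equation}
The expectation is at most the probability that $x\sqrt V+S_v$ and $x'\sqrt V+S_{v'}$ have different signs. This tends to zero uniformly as $|x-x'|+\|\sqrt v-\sqrt{v'}\|_{\ell^2}\to0$, because then $\E(S_v-S_{v'})^2\to0$ and $S_v$ has a fixed bounded density.

(b) By (a) we may assume that $v$ has finite support. Monotonicity in $x$ follows from Lemma~\ref{lem:basic}. Fix $q_0$, write $Q=Q_v(x)$, and take a finite partition of the joint spectrum of the quadratures. Let its projections be $P_k$, its probabilities $\pi_k>0$, and the averages of $Q$ over its cells $Q_k$.

The preparation $k\mapsto\gamma^{1/2}P_k\gamma^{1/2}/\pi_k$ maps the classical pair $((\pi_kQ_k),(\pi_k))$ to the pair $(\gamma^{1/2}\sum_kQ_kP_k\gamma^{1/2},\gamma)$. Refining the partition and using \eqref{eq:L1} gives $\DD(\gamma^{1/2}Q\gamma^{1/2}\|\gamma)\le\Tr\gamma f(Q)$. Averaging over $q_0$ yields $\FF_{\DD,v}\le F_{f,r_+}$.

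For the lower bound, measure $\{P_k\}$. By Mehler's formula, $\Tr P_k\gamma^{1/2}Q\gamma^{1/2}=\E[P_k(q')Q(q)]$, where the $(q_\omega,q'_\omega)$ are independent pairs of standard normal variables. Their correlations are $\Tr q_\omega\gamma^{1/2}q_\omega\gamma^{1/2}=\sech(\omega/2)$. Refining the partition gives the lower bound $\E f(\E[Q(q)\,|\,q'])$, whose average over $q_0$ is $F_{f,r_-}(x)$.

The outer bounds in \eqref{eq:envelope} follow from convexity of $f$, since $\E Q_v(x)=\Phi(x)$. They imply the stated limits.

(c) If $v$ is concentrated at zero, the claim is immediate from \eqref{eq:classical}. Otherwise fix $\omega_1>0$ with $v(\omega_1)>0$. Fix $x<x'$ and put $d:=(x'-x)\sqrt V/2$. Let $v'$ be the restriction of $v$ to a finite set containing $\omega_1$. Write $S_{v'}=\sqrt{v(\omega_1)}\,q_{\omega_1}+S'$ and $\gamma=\gamma_1\otimes\gamma'$, and put $\sigma(x):=\gamma^{1/2}Q_{v'}(x)\gamma^{1/2}$. For $k\in\mathbb Z$ define
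\begin{align}
 R_k&:=\gamma'^{1/2}\,\Prb\{kd\le S'<(k+1)d\mid(q_\omega)_{\omega\ne\omega_1}\}\,\gamma'^{1/2},\\
 D_k&:=\gamma_1^{1/2}\,\ind\bigl\{-x'\sqrt V-kd\le\sqrt{v(\omega_1)}\,q_{\omega_1}<-x\sqrt V-(k+1)d\bigr\}\,\gamma_1^{1/2}.
\end{align}
The two events together imply $x\sqrt V+S_{v'}<0\le x'\sqrt V+S_{v'}$. Hence $\sigma(x')-\sigma(x)\ge\sum_kD_k\otimes R_k$, and also $\sum_kR_k=\gamma'$.

The operator $\gamma_1^{1/2}$ is injective and has a Gaussian integral kernel, so its range consists of real-analytic wave functions. A nonzero such function cannot vanish on an interval. Therefore each $D_k$ is injective. Compressing $\gamma_1$ to the leading eigenvectors of $D_k$ and normalizing gives states that approach $\gamma_1$ and are each dominated by a multiple of $D_k$.

Given $u>0$, choose $N$ with $\Prb\{|S'|\ge Nd\}\le u$. Then choose $c\ge1$ and states $\sigma_k\le cD_k$ with $\|\sigma_k-\gamma_1\|_1\le u$ for $|k|\le N$. Since $\Var S'\le V$, these choices can be made independently of $v'$. The operator $\sigma'':=\sum_{|k|\le N}\sigma_k\otimes R_k$ satisfies
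\begin{equation}
 \E_{q_0}\|\sigma''-\gamma\|_1\le2u,\qquad\sigma(x')\ge(1-c^{-1})\sigma(x)+c^{-1}\sigma'' .
\end{equation}
Apply monotonicity and convexity, and let $v'\to v$. This gives
\begin{equation}
 \FF_{\DD,v}(x')\le(1-c^{-1})\FF_{\DD,v}(x)+c^{-1}\hat\varpi(2u).
\end{equation}
Since $\FF_{\DD,v}(x)\ge f(\Phi(x))>0$, the right side is less than $\FF_{\DD,v}(x)$ when $u$ is small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
By Lemma~\ref{lem:profile}, both $\FF_{\DD,v}$ and $f\circ\Phi$ are continuous decreasing bijections onto $(0,f(0))$. Let $x_\star$ be the point at which the relevant profile equals $\delta$. With $N$ as in the proof of Lemma~\ref{lem:tomita}, $\E e^{-J}=\|N\rho^{1/2}\|_2^2\le1$. As $V>0$, Jensen's inequality gives $H>0$.

For fixed $t>0$ and large $n$, we can therefore choose powers of two with $\log M_n^\pm=nH-\sqrt{nV}(x_\star\pm t)+O(1)$. By Theorem~\ref{thm:main}, the leakage is eventually below $\delta$ at $M_n^+$ and above $\delta$ at $M_n^-$. Discarding an output bit cannot increase either leakage, by (D1). Hence $\log M_n^+\le\ell^\star_\DD<\log M_n^-$ eventually. Let $t\downarrow0$.
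\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Apply Proposition~\ref{prop:limit} to the regular divergence $2(1-\mathsf F)$. With Lemma~\ref{lem:partial}, it gives $\mathcal F(nH-\sqrt{nV}x;\rho^{\otimes n}_{AE})\to\GG(x)$ for every $x$. The function $\mathcal F$ is nonincreasing in its first argument. By Lemma~\ref{lem:profile}, $\GG$ is continuous and strictly increasing from $0$ to $1$. Taking $x$ slightly above and slightly below $\GG^{-1}(\sqrt{1-\delta^2})$ proves \eqref{eq:partial}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The continuity assumption (D3) cannot be omitted. For $f(t)=(1-t^\alpha)/(1-\alpha)$, consider the maximal divergence $\Tr\tau f(\tau^{-1/2}\rho\tau^{-1/2})$ \cite{matsumoto}. It extends $D_f$ and satisfies (D1) and (D2). Let $X$ be a uniform bit, encoded in two distinct nonorthogonal pure states of a qubit, so that $H>0$ and $V>0$. The $2^n$ conditional states on $E^n$ form a basis. Hence the operators $\rho_n^{-1/2}\rho_{x^n}\rho_n^{-1/2}$ are mutually orthogonal projections. It follows that every hash has fixed-marginal leakage exactly $f(M)/M+(1-1/M)f(0)$. This tends to $f(0)$ as $M\to\infty$, so even the first-order rate differs from $H$.

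The proofs also indicate why the fixed marginal required a new step. Pinching by all spectral projections of $\rho_E^{\otimes n}$ is a standard way to make second-order problems commutative. Here it would erase the coherences of $\Sigma_h$ at nonzero frequencies, and these change the limiting leakage by a constant. The coarse pinching in Lemma~\ref{lem:converse} retains them.

We have not estimated the $o(\sqrt n)$ remainders, and under a second-moment assumption alone we do not expect a uniform rate. As in \cite{bct}, generators with $f(0)=\infty$ or superlinear growth, and in particular R\'enyi orders $\alpha\ge1$, are outside the scope of the theorem.

\appendices

\section{Examples of Regular Divergences}

\emph{The integral divergence.} An admissible $f$ can be written as
\begin{equation}
 f(u)=\int_{(0,\infty)}\bigl[(t-u)_+-(t-1)_+\bigr]\,\mu(dt),
\end{equation}
where $\mu=f''$ is a positive measure with $\int\min\{1,t\}\,\mu(dt)=f(0)$. The corresponding divergence of \cite{ht} is
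\begin{equation}
 \DD(\rho\|\tau)=\int_{(0,\infty)}\bigl[\Tr(t\tau-\rho)_+-(t-1)_+\bigr]\,\mu(dt).
\end{equation}
It equals $D_f$ on commuting states, and the integrand satisfies (D1) and (D2). The integrand lies in $[0,\min\{1,t\}]$, and it changes by at most $(1+t)u$ when the states move by $u$ in trace norm. The modulus of continuity is thus at most $\int\min\{1,t,(1+t)u\}\,\mu(dt)$. This tends to zero with $u$ by dominated convergence. The trace distance is the case in which $\mu$ is the unit mass at $t=1$.

\emph{The measured divergence.} This is the supremum of $D_f$ over measurements with finitely many outcomes. Property (D1) and the classical reduction are immediate. Property (D2) holds because the block label can be measured first without disturbing either state. Measurements contract the trace norm, so the supremum inherits the modulus just obtained for $D_f$.

\emph{The $\alpha$-$z$ divergences.} For $0<\alpha<1$ and $z\ge\max\{\alpha,1-\alpha\}$, the quantity $\mathsf Q_{\alpha,z}$ does not decrease under channels, also in infinite dimensions \cite{kato,hj}. It is homogeneous of degree one and additive over direct sums, which gives (D2) for $(1-\mathsf Q_{\alpha,z})/(1-\alpha)$. For $0<p\le1$ and positive operators, $\|\rho^p-\rho'^p\|_{1/p}\le\|\rho-\rho'\|_1^p$ \cite{ando}. Since $2z\ge1$, the triangle and H\"older inequalities give, for states,
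\begin{equation}
 \bigl|\mathsf Q_{\alpha,z}(\rho\|\tau)^{\frac1{2z}}-\mathsf Q_{\alpha,z}(\rho'\|\tau')^{\frac1{2z}}\bigr|
 \le\|\rho-\rho'\|_1^{\frac\alpha{2z}}+\|\tau-\tau'\|_1^{\frac{1-\alpha}{2z}} .
\end{equation}
As $0\le\mathsf Q_{\alpha,z}\le1$, this proves (D3).

\end{document}
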